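# Exact phase diagram and sixteenfold multistability of corner states in coupled wave lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multi-wave lattices, formed by stacking double-wave chains, were predicted numerically to host corner states that become multistable in a resonantly pumped polariton condensate. Here we determine the zero-energy phase diagram of these non-separable lattices exactly, in the nearest-neighbor tight-binding description, for all wave phases and coupling strengths. We give necessary and sufficient conditions for the bulk and both edges to be gapped. A gapped corner then carries exactly $|\nu|$ states, with an index $\nu\in\{-1,0,1,2\}$ given in closed form. A nontrivial Su–Schrieffer–Heeger chain at the edge turns out to be neither necessary nor sufficient for a corner state. In the nonlinear regime, we prove that one homogeneous pump sustains exactly 81 low-density stationary states in a large, weakly lossy, mirror-symmetric lattice. Exactly 16 are stable, one for each pattern of bright and dark corners. Such a pump exists for almost all couplings in the topological phase.

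## I. Introduction

Topological band theory has become a standard tool for confining waves in electronic and photonic systems [1,2]. In two-dimensional higher-order topological insulators, the protected states sit at the corners [3]. Exciton polaritons add a strong nonlinearity to this setting, and polariton corner states have been observed in perovskite and organic microcavities [4,5].

Under resonant pumping, the nonlinearity makes topological states bistable. This has been shown numerically for edge states [6,7], corner states [8,9], and disclination states [10]. Schneider *et al.* [11] introduced double-wave (DW) chains and stacked them into multi-wave lattices, whose columns are Su–Schrieffer–Heeger (SSH) chains. Their simulations show corner states in selected geometries, which they attribute to a nontrivial SSH chain at the edge. For one pump they found a four-corner state coexisting with three two-corner states. The conditions for the corner states to exist, their invariant, and the total number of stable states were left undetermined.

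Chiral corner states are counted by the index of a Toeplitz operator on the quarter plane [12,13], for which a general formula in terms of matrix factorizations is known [14]. Explicit results usually rely on a product structure [13], on destructive interference [15,16], or on edge winding numbers evaluated for a given model [17]. The multi-wave lattice is not separable, since its dimerization changes from column to column. Phase diagrams have been derived for related SSH lattices with smaller unit cells [18], but to our knowledge not for this one.

In the present work, we obtain the complete zero-energy phase diagram of the multi-wave lattice and the exact number of corner states in each gapped phase. We then count all low-density stationary states of the pumped symmetric lattice at weak loss and determine their stability. The proofs are given in the Supplementary Materials (SM).

## II. Lattices, corner index, and theoretical model

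In the geometry of Ref. [11], the columns $n=1,2,\dots$ have spacing $a$. The vertical distances in column $n$ alternate between $A+2d-2ds_n$ and $A+2d+2ds_n$, where $s_n=\sin[(n-1)\pi/2+\theta]$. Here $A$, $d$, and $\theta$ are the inter-wave separation, the modulation amplitude, and the wave phase. Keeping one mode per well and nearest-neighbor hopping gives

$$
(H\psi)_{n,m}=-J_{n-1}\psi_{n-1,m}-J_n\psi_{n+1,m}-t_{n,m-1}\psi_{n,m-1}-t_{n,m}\psi_{n,m+1}. \tag{1}
$$

The horizontal hopping is $J_n=K$ for odd $n$ and $J_n=J$ for even $n$. The vertical hopping is $t_{n,m}=\alpha_n$ for odd $m$ and $\beta_n$ for even $m$. Since $s_{n+2}=-s_n$, we have $(\alpha_{n+2},\beta_{n+2})=(\beta_n,\alpha_n)$.

We allow all six couplings to be arbitrary positive numbers and take $\sqrt{(\alpha_1+\beta_1)(\alpha_2+\beta_2)}$ as the energy unit. The dimerization of column $n$ is

$$
\varepsilon_n=\frac{\beta_n-\alpha_n}{\beta_n+\alpha_n},\qquad \varepsilon_{n+2}=-\varepsilon_n .
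$$

An isolated column is a nontrivial SSH chain if $\varepsilon_n>0$.

The Hamiltonian anticommutes with $\Gamma=(-1)^{n+m}$. On the quarter plane $n,m\ge1$, we write the amplitudes on the sublattice $\Gamma=+1$ as $u_n(j)=\psi_{n,2j-1}$ for odd $n$ and $u_n(j)=\psi_{n,2j}$ for even $n$. Let $(zu)(j)=u(j+1)$ and $h_n=\alpha_n+\beta_nz$. Up to a sign, the block of $H$ that connects the two sublattices is

$$
(Du)_n=J_{n-1}u_{n-1}+V_nu_n+J_nu_{n+1},\qquad u_0=0, \tag{2}
$$

with $V_n=h_n$ for odd $n$ and $V_n=h_n^\dagger$ for even $n$. Rescaling odd and even columns by reciprocal factors, on both sides of $D$, leaves $J$ and $K$ unchanged. In the linear problem we may therefore assume $\alpha_n+\beta_n=1$.

We call the corner *gapped* if zero is not in the essential spectrum of $H$, that is, if $D$ is Fredholm. By the Douglas–Howe theorem [12], this holds if and only if the operators on the two half planes $n\ge1$ (left edge) and $m\ge1$ (top edge) are invertible. That in turn requires a bulk gap. The corner index is

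$$
\nu=\dim\ker D-\dim\ker D^\dagger .
$$

It is unchanged by altering finitely many bonds, and by bond disorder whose norm is smaller than the essential gap.

For a homogeneous resonant pump, we use the lattice Gross–Pitaevskii equation in the rotating frame,

$$
i\partial_t\psi=\Big(H-\Delta-\frac{i\gamma}{2}+g|\psi|^2\Big)\psi+E_0 . \tag{3}
$$

Here $\Delta$ is the detuning from the on-site energy, $\gamma$ the loss rate, $g>0$ the interaction strength, and $E_0$ the pump amplitude.

## III. Corner states in multi-wave lattices

Define

$$
\begin{aligned}
\eta&=K^2-J^2, & \Omega&=[1-(J+K)^2][1-(J-K)^2],\\
M&=\eta-\varepsilon_1\varepsilon_2, & B&=\varepsilon_1^2+\varepsilon_2^2-2(J^2+K^2)+2\eta M ,
\end{aligned}
$$

and let $\Theta$ be the step function.

**Theorem 1.** *The bulk is gapped at zero energy if and only if*

$$
\Omega>0,\qquad M\neq0,\qquad B+2|M|\sqrt\Omega>0. \tag{4}
$$

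*The corner is gapped if and only if Eq. (4) and one row of the following table hold. There are then exactly $|\nu|$ zero-energy states. They are exponentially localized and lie on the sublattice $\Gamma=\operatorname{sgn}\nu$.*

| Horizontal hopping | Further conditions | $\nu$ |
|---|---|---|
| $J+K<1$ | $\varepsilon_1\varepsilon_2<0,\ M>0$ | $\Theta(\varepsilon_1)$ |
| $J+K<1$ | $\varepsilon_1\varepsilon_2<0,\ M<0$ | $\Theta(\varepsilon_1)+\Theta(-\varepsilon_1-\varepsilon_2)$ |
| $J+K<1$ | $\varepsilon_1\varepsilon_2>0,\ M<0$ | $0$ |
| $J+K<1$ | $\varepsilon_1\varepsilon_2>0,\ M>0$ | $-\Theta(\varepsilon_2-\varepsilon_1)$ |
| $J>K+1$ | $\varepsilon_1\ne0$ | $\Theta(\varepsilon_1)$ |
| $K>J+1$ | none | $0$ |

The arguments of $\Theta$ never vanish in these phases. The index depends on the termination, so the phases are extrinsic in the sense of Ref. [19].

The SSH criterion of Ref. [11], $\varepsilon_1>0$, is correct in the first and fifth rows but fails in general. In the third row a nontrivial edge column gives no corner state. In the second row a trivial edge column can give one. For weak horizontal hopping, the table yields a corner state precisely when $\varepsilon_1>0>\varepsilon_2$. If the hopping decreases with distance, this means $3\pi/2<\theta<2\pi$.

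Two further phases appear when $J$ and $K$ are tuned independently, for instance by alternating the column spacing.

- For $(\varepsilon_1,\varepsilon_2,J,K)=(0.2,-0.8,0.6,0.1)$ we have $M=-0.19$, $B=0.073$, and $\nu=2$. The corner holds two states with positive nearest-neighbor hopping alone, whereas the construction of Ref. [20] uses a $\pi$ flux and long-range hopping.
- For $(0.2,0.8,0.1,0.6)$ we have $M=0.19$, $B=0.073$, and $\nu=-1$. The corner state vanishes on the corner well itself.

The multistable states of Ref. [11] were found in the *symmetric lattice*, $\theta=7\pi/4$. There $(\alpha_2,\beta_2)=(\beta_1,\alpha_1)$ and $\varepsilon_1=-\varepsilon_2=\varepsilon>0$. Equation (4) then says that the circle of radius $J$ around $(K,0)$ does not meet the ellipse with semi-axes $1$ and $\varepsilon$ (SM I). One corner state exists if either curve encloses the other, that is, if $J>K+1$ or

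$$
J<J_c=\begin{cases}\varepsilon\sqrt{1-K^2/(1-\varepsilon^2)}, & K\le1-\varepsilon^2,\\[2pt] 1-K, & 1-\varepsilon^2\le K<1 .\end{cases} \tag{5}
$$

## IV. Multistable corner states

Consider a symmetric lattice with $\nu=1$ and $4L\times4L$ wells, so that all four corners are equivalent. Let $\phi$ be the real, normalized corner state on the quarter plane, and set

$$
I=\sum\phi^4,\qquad f=\sum\phi,\qquad \delta=\frac{\Delta}{\gamma},\qquad F=\frac{gIf^2E_0^2}{\gamma^3}.
$$

The overlap $f$ with the pump is nonzero for almost all couplings (SM V).

A single mode with this profile would be a Kerr oscillator [21]. Its blueshift $\gamma x$ obeys

$$
x\big[(x-\delta)^2+\tfrac14\big]=F. \tag{6}
$$

For $\delta>\sqrt3/2$ there is an open window of $F$ with three roots $x_1<x_-<x_2<x_+<x_3$, where

$$
x_\pm=\tfrac13\Big(2\delta\pm\sqrt{\delta^2-3/4}\Big).
$$

Weakly coupled bistable units are known to retain all combinations of their stable states [22]. That result does not apply here, because the hopping is much larger than $\gamma$. Moreover, chiral symmetry pairs every energy $E$ with $-E$, so the scattering of two corner polaritons into such a pair is always resonant. A related process is used in Ref. [8] to couple corners.

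We show that at weak loss only bound pairs can cause an instability. For each eigenvalue $E\ne0$ of the quarter-plane Hamiltonian, let $P_E$ be the eigenprojection. Let $\mathcal R$ be the set, possibly empty, of all eigenvalues of the operators $P_E\phi^2P_E/I$, where $\phi^2$ acts by multiplication.

**Theorem 2.** *Fix a symmetric lattice with $\nu=1$ and $f\ne0$. Fix $\delta>\sqrt3/2$ and $F$ in the three-root window, and assume*

$$
x_1\rho,\ x_3\rho\notin[x_-,x_+]\quad\text{for all }\rho\in\mathcal R. \tag{7}
$$

*(a) There are $c_0,c_1,C,\gamma_0>0$ such that, for $\gamma<\gamma_0$ and $L>C/\gamma$, Eq. (3) has exactly 81 stationary states with $g|\psi|^2\le c_0$ in every well. They are labeled by the choice of one root of Eq. (6) at each corner. The 16 states that use only $x_1$ and $x_3$ are asymptotically stable, with all linear growth rates below $-c_1\gamma$. The other 65 are unstable.*

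*(b) For every such lattice there is $\delta_*>\sqrt3/2$ such that Eq. (7) holds for all $\delta\in(\sqrt3/2,\delta_*)$ and all $F$ in the window.*

*(c) If $x_3(1-I)<I$, then Eq. (7) holds, and $L>C\ln(1/\gamma)$ suffices in (a).*

The stable states comprise one dark state, four one-corner states, six two-corner states, four three-corner states, and one four-corner state. Their background density is smaller than the corner density by a factor $O(\gamma^2)$.

Part (b) makes no assumption on how strongly $\phi$ is localized. For well-localized states, part (c) permits large detunings, and hence a high contrast between bright and dark corners. For example, $I\to2\varepsilon/(1+\varepsilon^2)$ as $K\to0$, and the condition becomes $x_3(1-\varepsilon)^2<2\varepsilon$.

## V. Conclusion and discussion

In summary, we have determined all gapped phases of the multi-wave lattice at zero energy and the exact number of corner states in each. Under a homogeneous pump, each corner of the symmetric lattice acts as an independent bit. This gives 16 stable states, compared with the four reported in Ref. [11], and no other low-density stationary state is stable.

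Our theorems concern the nearest-neighbor model, whereas the simulations of Ref. [11] use a continuous potential. Diagonal hopping and on-site disorder break chiral symmetry. If weak, they shift the corner states within the gap. The constants in Theorem 2 have not been evaluated, and high-density states and switching dynamics are not covered.

# Supplementary Materials

In SM I–IV we use $\alpha_n=(1-\varepsilon_n)/2$ and $\beta_n=(1+\varepsilon_n)/2$. We need two standard facts [23]. A block Toeplitz operator on the half line with continuous invertible symbol is Fredholm, and its index vanishes if the determinant does not wind. In the scalar case, its kernel or its cokernel is trivial, and the other has dimension equal to the modulus of the winding number.

## I. Bulk gap and left edge

In the bulk $z^\dagger=1/z$, so $V_1=h_1$, $V_2=h_4/z$, $V_3=h_3$, and $V_4=h_2/z$. The zero-energy equations are

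$$
\begin{aligned}
Ju_0+V_1u_1+Ku_2&=0, & Ku_1+V_2u_2+Ju_3&=0,\\
Ju_2+V_3u_3+Ku_4&=0, & Ku_3+V_4u_4+Ju_5&=0,
\end{aligned}\tag{S1}
$$

and their translates by four columns. The first, third, and fourth imply

$$
J(V_1u_1+V_3u_5)=(K^2-V_3V_4)u_4-J^2u_0. \tag{S2}
$$

For Bloch solutions, $u_{n+4}=\mu u_n$, the determinant of Eq. (S1) is

$$
\mathcal D(z,\mu)=V_1V_2V_3V_4-K^2(V_1V_2+V_3V_4)-J^2(V_1V_4+V_2V_3)+K^4+J^4-J^2K^2(\mu+\mu^{-1}).
$$

Put $z=e^{ik}$, $\mu=e^{i\kappa}$, $c=\cos(k/2)$, and $s=\sin(k/2)$. Then $h_n=e^{ik/2}(c+i\varepsilon_ns)$, and $\mathcal D=G+2J^2K^2(1-\cos\kappa)$ with

$$
\begin{aligned}
G&=(c^2+\varepsilon_1^2s^2)(c^2+\varepsilon_2^2s^2)-2(J^2+K^2)c^2-2\eta\varepsilon_1\varepsilon_2s^2+\eta^2\\
&=\Omega c^4+Bc^2s^2+M^2s^4 .
\end{aligned}
$$

Since $G=M^2\ge0$ at $k=\pi$, the bulk is gapped exactly when $G>0$ for all $k$. This is Eq. (4). Note that $\Omega>0$ means $J+K<1$ or $|J-K|>1$. For the symmetric lattice,

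$$
G=\prod_\pm\big[(c\pm K)^2+\varepsilon^2s^2-J^2\big].
$$

This gives the geometric criterion of Sec. III, and $J_c$ is the distance from $(K,0)$ to the ellipse.

Assume Eq. (4) from now on. A Fourier transform along an edge decomposes the half-plane operator into half-line operators. These have index zero because $\mathcal D>0$. The edge is therefore gapped if and only if none of them has a kernel.

**Lemma 1.** *The left edge is gapless if and only if $\varepsilon_1=0$ and $K<J$.*

*Proof.* Fix $|z|=1$. A decaying solution with $u_0=0$ is a Bloch solution with $|\mu|<1$, so $u_4=0$. Equation (S2) gives $V_1u_1=-V_3u_5$. Since $|V_1|=|V_3|$, decay requires $V_1=V_3=0$, that is, $\varepsilon_1=0$ and $z=-1$. In that case Eq. (S1) gives $u_2=u_4=0$ and $u_5=(K/J)^2u_1$. ∎

## II. Top edge

**Lemma 2.** *If $\varepsilon_1\varepsilon_2\ne0$, the top edge is gapped.*

*Proof.* Fix $|\mu|=1$. The quartic $z^2\mathcal D(z,\mu)$ is real and palindromic and has no zero on the unit circle. It thus has two zeros $z_1,z_2\neq0$ in the unit disk. The polynomial $Q(z)=(z-z_1)(z-z_2)$ is real, and $Q(\pm1)>0$.

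Suppose there is a nonzero edge solution. Its boundary condition is $u_2(0)=u_4(0)=0$. Because all $\alpha_n,\beta_n$ are nonzero, it extends to a solution of Eq. (S1) for all $j\in\mathbb Z$. Every column is annihilated by $\mathcal D$ and decays as $j\to\infty$, so it is annihilated by $Q$. Hence

$$
u_2=X\chi,\qquad u_4=Y\chi,
$$

where $Q\chi=0$, $\chi(0)=0$, and $\chi(1)=1$. A polynomial in $z$ annihilates $\chi$ only if $Q$ divides it.

If $X=Y=0$, then $h_1u_1=h_3u_3=0$ and $Ku_1+Ju_3=0$. Only one of $h_1,h_3$ has its root in the disk, so $u=0$. Therefore $(X,Y)\ne0$.

Eliminating $u_1$ and $u_3$ from Eq. (S1) shows that $Q$ divides both

$$
\begin{aligned}
R_1&=X\big[h_1h_3h_4-z(K^2h_3+J^2h_1)\big]-YJKz\,(h_1+h_3/\mu),\\
R_2&=Y\big[h_1h_3h_2-z(K^2h_1+J^2h_3)\big]-XJKz\,(h_1+\mu h_3).
\end{aligned}
$$

It then divides $N=(Yh_2R_1-Xh_4R_2)/z$, which equals

$$
XY\big[K^2(h_1h_4-h_2h_3)+J^2(h_3h_4-h_1h_2)\big]-JK\big[Y^2h_2(h_1+h_3/\mu)-X^2h_4(h_1+\mu h_3)\big].
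$$

This has degree at most two, so $N$ is a constant multiple of $Q$. Using $h_n(1)=1$ and $h_n(-1)=-\varepsilon_n$, we find

$$
N(1)=-JK(\mu+1)\Big(\frac{Y^2}{\mu}-X^2\Big),\qquad N(-1)=-JK\varepsilon_1\varepsilon_2(\mu-1)\Big(\frac{Y^2}{\mu}-X^2\Big).
$$

If $Y^2\ne\mu X^2$, the identity $N(1)Q(-1)=N(-1)Q(1)$ becomes

$$
Q(-1)\cos(\kappa/2)=i\varepsilon_1\varepsilon_2Q(1)\sin(\kappa/2),
$$

which is impossible. Hence $Y=\lambda X$ with $\lambda^2=\mu$ and $X\neq0$. Then $N(1)=0$, so $N\equiv0$. In particular,

$$
0=N(0)=\tfrac12X^2(\lambda K+J)\big[K(\varepsilon_2-\varepsilon_1)+\lambda J(\varepsilon_1+\varepsilon_2)\big].
$$

This forces $\lambda$ to be real, so $\lambda=\pm1$ and $\mu=1$. But then $R_2(z)=\lambda z^3R_1(1/z)$. The nonzero cubic $R_1$ would have the four zeros $z_1,z_2,1/z_1,1/z_2$, counted with multiplicity, a contradiction. ∎

The cases $|J-K|>1$ follow from $\|V_n\|\le1$. If $K>J+1$, the $K$ bonds alone form an invertible operator that dominates the remainder, so $D$ is invertible. If $J>K+1$, the same argument with the $J$ bonds shows that the top edge is gapped for all $\varepsilon_n$. Together with Lemmas 1 and 2, this proves that the corner is gapped in every row of the table.

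## III. Corner states at weak coupling

Every point in the first five rows is connected, within its row, to points where $t=\min(J,K)>0$ is arbitrarily small. For $J>K+1$, we lower $K$. For $J+K<1$, we first make $\eta\neq0$ by a small perturbation and then lower $J^2+K^2$ at fixed $\eta,\varepsilon_1,\varepsilon_2$. This keeps $M$ fixed and increases $B$ and $\Omega$.

We now show that for small $t$ the table is correct and that $D$ has a trivial kernel or cokernel. If $J>K+1$, then $D$ at $K=0$ is the direct sum of $h_1$ and an invertible operator. The claim follows, since $h_1$ is surjective with a kernel of dimension $\Theta(\varepsilon_1)$.

Now let $J+K<1$. At $t=0$ the lattice splits into two-column ladders with rung coupling $T=\sqrt{|\eta|}<1$.

- For $K>J$, the ladders are $(1,2),(3,4),\dots$
- For $J>K$, they are $(2,3),(4,5),\dots$, and column 1 is isolated.

**Single ladder.** Label the odd and even columns by $o$ and $e$. Eliminating $u_o=-h_e^\dagger u_e/T$ leaves the Toeplitz operator $h_oh_e^\dagger-T^2$, with symbol

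$$
c^2+\varepsilon_o\varepsilon_es^2-T^2+i(\varepsilon_o-\varepsilon_e)cs .
$$

The squared modulus of this symbol is $G$ at $t=0$, which is positive. If $T^2<\varepsilon_o\varepsilon_e$, the ladder is invertible. Otherwise $\varepsilon_o\ne\varepsilon_e$, and the ladder has a one-dimensional kernel for $\varepsilon_o>\varepsilon_e$ and a one-dimensional cokernel for $\varepsilon_o<\varepsilon_e$. The dimerizations change sign from one ladder to the next, so the two types alternate.

**Coupling between ladders.** A kernel ladder has the null vector $(u_o,u_e)=(-h_e^\dagger\chi/T,\chi)$, where $\chi$ is real and $h_oh_e^\dagger\chi=T^2\chi$. Its neighbors have column operators $h_o',h_e'$, with $\alpha$ and $\beta$ exchanged. Since $h_e'h_o'^\dagger=h_oh_e^\dagger$, their cokernel vector is $(\chi,-h_o'^\dagger\chi/T)$.

The weak links at the even and odd columns of the kernel ladder thus have the matrix elements

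$$
t_e=\|\chi\|^2,\qquad t_o=\langle\chi,h_o'h_e^\dagger\chi\rangle/T^2 .
$$

From $h_o+h_o'=1+z$, $h_o-h_o'=\varepsilon_o(z-1)$, and $zz^\dagger=1$, we get

$$
T^2(t_e+t_o)=\|\chi\|^2+\langle\chi,z\chi\rangle,\qquad T^2(t_e-t_o)=\varepsilon_o\varepsilon_e\big(\|\chi\|^2-\langle\chi,z\chi\rangle\big).
$$

Because $|\langle\chi,z\chi\rangle|<\|\chi\|^2$, the difference $|t_e|-|t_o|$ has the sign of $\varepsilon_o\varepsilon_e$.

**Effective chain.** At $t=0$, $D$ is a direct sum of copies of at most three Fredholm operators, so it has closed range. For small $t$, a Schur complement identifies the kernel and cokernel of $D$ with those of $D_{\rm eff}+O(t)$. Here $D_{\rm eff}$ is the matrix of the weak links between the kernel and cokernel vectors. Invertibility from one side is stable under the $O(t)$ term, so it suffices to examine $D_{\rm eff}$.

The non-invertible ladders form a semi-infinite SSH chain with links $t_e$ and $t_o$. This chain is invertible if its first link is the stronger one. Otherwise it is surjective with index $+1$ if it starts with a kernel ladder, and injective with index $-1$ if it starts with a cokernel ladder. There are four cases.

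1. $K>J$, $M<0$. Then $\varepsilon_1\varepsilon_2>0$, all ladders are invertible, and $\nu=0$.
2. $K>J$, $M>0$. For $\varepsilon_1>\varepsilon_2$, the chain starts with a kernel ladder and $t_e$, so $\nu=\Theta(-\varepsilon_1\varepsilon_2)$. For $\varepsilon_1<\varepsilon_2$, it starts with a cokernel ladder and $t_o$, so $\nu=-\Theta(\varepsilon_1\varepsilon_2)$.
3. $J>K$, $M>0$. Then $\varepsilon_1\varepsilon_2<0$, all ladders are invertible, and column 1 gives $\nu=\Theta(\varepsilon_1)$.
4. $J>K$, $M<0$. The first ladder has $(\varepsilon_o,\varepsilon_e)=(-\varepsilon_1,\varepsilon_2)$. For $\varepsilon_1+\varepsilon_2<0$, the chain starts with a kernel ladder and $t_o$, and has index $\Theta(-\varepsilon_1\varepsilon_2)$. For $\varepsilon_1+\varepsilon_2>0$, it starts with a cokernel ladder and $t_e$, and has index $-\Theta(\varepsilon_1\varepsilon_2)$. Column 1 adds $\Theta(\varepsilon_1)$.

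These values agree with the table. In case 4, adding the kernel vector of column 1 preserves surjectivity, so only $\varepsilon_1,\varepsilon_2>0$ needs a further check. The added vector is $r^j$ with $r=-\alpha_1/\beta_1$. It couples only to the first ladder, with an amplitude proportional to

$$
h_3(r)\sum_{j\ge1}\chi(j)r^j=\frac{h_3(r)\,r}{(1-z_1r)(1-z_2r)}\ne0,
$$

where $z_1,z_2$ are the decay factors of $\chi$ and $\chi(1)=1$. The cokernel vector of the chain has a nonzero first entry, so $D_{\rm eff}$ is invertible.

The index is constant along paths of Fredholm operators. The table therefore gives $\nu$ throughout each phase.

**Remaining parameters.** The bulk-gapped points outside the table have either $\varepsilon_1=0$ and $J>K+1$, or $\varepsilon_1\varepsilon_2=0$ and $J+K<1$. If $\varepsilon_1=0$ and $K<J$, the left edge is gapless by Lemma 1. At each of the other points, the table gives two different values of $\nu$ in every neighborhood, so $D$ is not Fredholm.

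## IV. Number of corner states

The index alone allows additional pairs of zero modes. We exclude them by reducing the corner problem to a scalar Riemann–Hilbert problem. The idea follows the kernel method for quarter-plane random walks [24], and the last step is the factorization used for Toeplitz-plus-Hankel operators [25].

**Lemma 3.** *Among gapped corners with $J,K>0$, $\dim\ker D$ is locally constant for $\varepsilon_1<0$, and $\dim\ker D^\dagger$ is locally constant for $\varepsilon_1>0$.*

*Proof.* For $D^\dagger$ we replace $V_n(z)$ by $V_n(1/z)$, which leaves $\mathcal D$ and $Q$ unchanged. In both cases a null vector extends recursively to a solution of Eq. (S1) for $n\ge1$ and all $j\in\mathbb Z$. It has $u_0=0$ and is square summable on every region $j\ge j_0$. The top boundary conditions can be written as

$$
\mathcal Bu_{4l}=0,\qquad u_{4l+p}(0)=0\qquad(l\ge0). \tag{S3}
$$

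For $D$, we have $\mathcal Bu=u(0)$ and $p=2$. For $D^\dagger$, the conditions are $u_n(0)=0$ for odd $n$. By the equation for column $4l$, they take the form (S3) with $\mathcal Bu=(h_4u)(0)$ and $p=1$.

*Bloch solutions.* For $\mu=e^{i\kappa}$, the Bloch solutions that decay as $j\to\infty$ form a two-dimensional space, because $\mathcal D$ has two zeros in the disk. By Eq. (S2),

$$
J(V_1+\mu V_3)u_1=\big[\mu(K^2-V_3V_4)-J^2\big]u_0 .
$$

For $\varepsilon_1\ne0$, $|V_1|=|V_3|$ holds only on the unit circle. Hence $V_1+\mu V_3$ is invertible on $\ker Q$, and $u\mapsto u_0$ maps the Bloch solutions bijectively onto $\ker Q$.

Let $\chi_\kappa\in\ker Q$ satisfy $\mathcal B\chi_\kappa=0$ and $\chi_\kappa(1)=1$. It is even in $\kappa$. Let $U^\kappa$ be the Bloch solution with $U_0^\kappa=\chi_\kappa$, and define $m(\kappa)=U_p^\kappa(0)$. This function is periodic and analytic in $\kappa$, and continuous in the couplings. It has no zeros, since a zero would give a state on the top edge.

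*Null vectors.* For an odd function $b\in L^2(-\pi,\pi)$, set

$$
u_{4l+i}=\int b(\kappa)\,U_i^\kappa\,e^{il\kappa}\,d\kappa . \tag{S4}
$$

This solves Eq. (S1) with $u_0=0$ and $\mathcal Bu_{4l}=0$, and it determines $b$. It is a null vector exactly when $mb$ contains only the Fourier modes $\mu^q$ with $q\ge1$.

Conversely, let $u$ be a null vector. By the Cayley–Hamilton identity for the four-column transfer matrix, the columns $u_{4l}$ obey the scalar recurrence in $l$ whose symbol is $\mathcal D(z,\mu)$. Since $u_0=0$, their odd extension obeys it for all $l\in\mathbb Z$. Its Fourier transform lies in $\ker Q\cap\ker\mathcal B$, so it has the form $b(\kappa)\chi_\kappa$ with $b$ odd.

Subtracting Eq. (S4) from $u$ leaves a solution $v$ with $v_{4l}=0$ for all $l\ge0$. Equation (S2) gives

$$
v_{4l+1}=-(V_3/V_1)\,v_{4l+5}.
$$

The ratio equals $h_3/h_1$ for $D$ and $h_1/h_3$ for $D^\dagger$. For the assumed sign of $\varepsilon_1$, it is analytic and bounded by one in the disk. It therefore acts as a contraction on $\ell^2(j\ge j_0)$. The norms of $v_{4l+1}$ are nondecreasing in $l$ and square summable, so they vanish, and $v=0$.

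*Counting.* Let $w$ be the winding number of $m$. Splitting the Fourier series of $\ln(\mu^{-w}m)$ gives $m=\mu^we^{a_+}e^{a_e}$. Here $a_+$ contains only positive powers of $\mu$, and $a_e$ is even in $\kappa$. The condition on $b$ says that the odd function $e^{a_e}b$ contains only modes $q\ge1-w$. The solutions are spanned by $\mu^q-\mu^{-q}$ with $1\le q\le w-1$. The dimension is thus $\max(0,w-1)$, which is locally constant. ∎

Along the paths of SM III, the index and one of the two dimensions are constant, so both dimensions are. One of them vanishes at small $t$, and hence along the whole path. Finally, eigenfunctions of an isolated eigenvalue of finite multiplicity decay exponentially by the Combes–Thomas estimate [26]. This completes the proof of Theorem 1.

## V. Stationary states under pumping

**Overlap with the pump.** The regions $J<J_c$ and $J>K+1$ are connected. On each, the projection onto $\phi$ is analytic in the couplings, and its matrix elements decay exponentially with locally uniform bounds [26]. Hence $f^2$ is real analytic. At $K=0$ the state is proportional to $(-\alpha_1/\beta_1)^j$ on column 1, which gives $f^2=\varepsilon$ and $I=2\varepsilon/(1+\varepsilon^2)$. So $f$ can vanish only on a set of measure zero.

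**Finite lattice.** Below, $H$ is the Hamiltonian of the finite lattice and $H_\infty$ that of the quarter plane. Constants are independent of $\gamma$ and $L$. We take $L>C\ln(1/\gamma)$ with $C$ large, so that terms exponentially small in $L$ are $o(\gamma)$.

Let $\phi_i^0$, $i=1,\dots,4$, be the truncated corner states, and let $H'=H+\sum_i|\phi_i^0\rangle\langle\phi_i^0|$. Choose cutoffs with $\sum_i\vartheta_i^2=1$ and gradients $O(1/L)$, each equal to one near its corner and zero near the two opposite sides. On each support, $H'$ agrees with the invertible operator $H_\infty+|\phi\rangle\langle\phi|$ up to exponentially small terms. The commutators with the cutoffs are $O(1/L)$. Thus $H'^{-1}$ is uniformly bounded on $\ell^2$, and by the Combes–Thomas estimate also on $\ell^\infty$.

Since $H-H'$ has rank four and $H\phi_i^0$ is exponentially small, $H$ has exactly four exponentially small eigenvalues. A fixed gap separates them from the rest. Their spectral projection $P$ has a real orthonormal basis $\phi_i$ exponentially close to $\phi_i^0$. The operator $R=(H+P)^{-1}(1-P)$ is uniformly bounded on $\ell^\infty$.

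**Reduction.** Put $\psi=\sqrt{\gamma/g}\,\Psi$ and $e_0=E_0\sqrt g/\gamma^{3/2}$. Stationary states solve

$$
H\Psi+\gamma\mathcal N(\Psi)=0,\qquad \mathcal N(\Psi)=\big(|\Psi|^2-\delta-\tfrac i2\big)\Psi+e_0 .
$$

With $\Psi=\sum_ia_i\phi_i+\Psi_\perp$, this is equivalent to

$$
\Psi_\perp=-\gamma R\,\mathcal N(\Psi),\qquad \langle\phi_i,\mathcal N(\Psi)\rangle+\gamma^{-1}\langle H\phi_i,\Psi\rangle=0. \tag{S5}
$$

Suppose $\gamma\|\Psi\|_\infty^2\le c_0$, and let $\bar a=\max_i|a_i|$. For small $\gamma$ and $c_0$, the first equation gives $\|\Psi_\perp\|_\infty\le C'(\gamma+c_0)(1+\bar a)$. The second, at a corner where the maximum is attained, gives

$$
I\bar a^3\le C'(1+\bar a)+\big[C'(\gamma+c_0)+o(1)\big](1+\bar a)^3 .
$$

So $\bar a$ is bounded, and then $\|\Psi_\perp\|_\infty=O(\gamma)$.

For bounded $a_i$, the first equation in (S5) is a contraction in $\Psi_\perp$. Its solution is $O(\gamma)$, together with its first derivatives in the $a_i$. The second equation then converges in $C^1$, as $\gamma\to0$, to

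$$
\big(I|a_i|^2-\delta-\tfrac i2\big)a_i+fe_0=0,\qquad i=1,\dots,4 .
$$

With $x=I|a_i|^2$, each of these reduces to Eq. (6). Its real Jacobian is $\tfrac14-(\delta-x)(3x-\delta)$, which vanishes only at $x_\pm$. The limiting system thus has exactly $3^4$ zeros, all nondegenerate. For small $\gamma$, Eq. (S5) therefore has exactly 81 solutions in the stated class.

## VI. Stability of corner states

Let $(\xi,\zeta)e^{\lambda t}$ be a linear perturbation of $(\Psi,\Psi^*)$, and set $Z=(\xi,\Gamma\zeta)$. Since $\Gamma H\Gamma=-H$, the Hamiltonian acts identically on both components:

$$
\Big[\frac{\lambda+iH}{\gamma}+\frac12-i\delta\sigma_z\Big]Z=\mathcal VZ,\qquad 
\mathcal V=-i\begin{pmatrix}2|\Psi|^2&\Psi^2\Gamma\\-\Psi^{*2}\Gamma&-2|\Psi|^2\end{pmatrix}. \tag{S6}
$$

Each corner state lies on one sublattice. Up to $o(1)$ in norm, $\mathcal V$ is therefore a sum of four terms, each equal to $\phi_i^2$ times a constant $2\times2$ matrix.

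**Unstable states.** The eight eigenvalues near zero are separated from the others by a fixed gap. First-order perturbation theory gives one pair for each corner,

$$
\lambda/\gamma=-\tfrac12\pm\sqrt{(\delta-x)(3x-\delta)}+o(1).
$$

For $x=x_2$ the square root exceeds $1/2$. The 65 states containing $x_2$ are thus unstable.

**Stable states.** Suppose the growth-rate bound in (a) fails for one of the other 16 patterns. Then there is a sequence with $\gamma\to0$ and $\gamma L\to\infty$, and solutions of Eq. (S6) with

$$
\|Z\|_2=1,\qquad \lambda=-iE+\gamma\sigma,\qquad \liminf\sigma\ge0,
$$

where $E$ and $\sigma$ are real. The real part of the inner product with $Z$ gives

$$
\sigma+\tfrac12=\operatorname{Re}\langle Z,\mathcal VZ\rangle\le\sum|\Psi|^2|Z|^2. \tag{S7}
$$

So $\sigma$ is bounded, and $E$ is bounded as well. Passing to a subsequence, we have $\sigma\to\sigma_*\ge0$ and $E\to E_*$, and $Z$ converges weakly to some $Z_i$ in the coordinates of each corner.

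By Eq. (S7) and the localization of $\phi$, at least one $Z_i$ is nonzero. Multiplying Eq. (S6) by $\gamma$ and taking the limit gives $(H_\infty-E_*)Z_i=0$ for every $i$.

At a corner with $Z_i\ne0$, we test Eq. (S6) against $\vartheta_iY$, where $Y$ is any two-component eigenvector of $H_\infty$ at $E_*$. The cutoff error is

$$
\|(H-E_*)\vartheta_iY\|=O(1/L)=o(\gamma).
$$

The choice $Y=Z_i$ shows that $(E_*-E)/\gamma$ is bounded, so it tends to some $\omega$ along a subsequence. General $Y$ then gives

$$
\big(\sigma_*+i\omega+\tfrac12-i\delta\sigma_z\big)Z_i=P_{E_*}\mathcal V_\infty Z_i ,
$$

where $\mathcal V_\infty$ is the limit of $\mathcal V$ at this corner.

We expand $Z_i$ in eigenvectors of the compact operator $P_{E_*}\phi^2P_{E_*}/I$. For some eigenvalue $\rho$, the resulting $2\times2$ problem has a nonzero solution, so

$$
\big(\sigma_*+i\omega+\tfrac12\big)^2=(\delta-x\rho)(3x\rho-\delta),\qquad x\in\{x_1,x_3\}.
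$$

Since $\sigma_*\ge0$, we need $\omega=0$ and a right-hand side of at least $1/4$. This means $x\rho\in[x_-,x_+]$. If $E_*=0$, then $\rho=1$, which is impossible for $x_1$ and $x_3$. If $E_*\ne0$, it contradicts Eq. (7).

All growth rates therefore lie below $-c_1\gamma$. Equation (3) is a finite system of ordinary differential equations, so asymptotic stability follows. This proves (a).

**Proof of (b).** We have $\sum_E\operatorname{tr}(P_E\phi^2)\le\sum\phi^2=1$, so $\mathcal R$ is bounded and can accumulate only at zero. As $\delta\downarrow\sqrt3/2$, the numbers $x_1$, $x_3$, and $x_\pm$ all tend to $1/\sqrt3$, uniformly in the window. Equation (7) then holds for all $\rho\ne1$ in $\mathcal R$, because these stay a fixed distance from 1. For $\rho=1$ it holds automatically.

**Proof of (c).** In the trace sum, $E=0$ contributes $I$, and $E$ and $-E$ contribute equally. Hence every $\rho\in\mathcal R$ satisfies

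$$
\rho\le\frac{1-I}{2I}.
$$

The hypothesis gives $x_3\rho<1/2$. Since $x_-\ge1/2$ for all $\delta$, Eq. (7) follows.

We now repeat the limiting argument, assuming only $L>C\ln(1/\gamma)$. If $E_*=0$, we test against $\phi_i$, for which $\|H\phi_i\|=o(\gamma)$, and reach the same contradiction. If $E_*\ne0$, Eq. (S7) and $\sum_i\|Z_i\|^2\le1$ give

$$
\sigma_*+\tfrac12\le x_3\,\frac{1-I}{2I}<\tfrac12 ,
$$

which contradicts $\sigma_*\ge0$. This completes the proof of Theorem 2.
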